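# Heterogeneous elastic wires: continuous initial data and convergence without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua, Langer and Rupp proved that the gradient flow of a heterogeneous elastic wire is globally well posed for $h^{1+\alpha}$ data, and that it converges if the stiffness is real analytic. We weaken both hypotheses. The flow is globally well posed for all continuous data. It converges, for all parameters and all data, for every smooth stiffness outside a set of infinite codimension. For rotationally symmetric wires it converges for every smooth stiffness.

## 1. Introduction and results

Let $\mathbb T=\mathbb R/\mathbb Z$. We write $\int$ for $\int_0^1ds$ and $\|\cdot\|$ for the $L^2$ norm. Fix $\mu>0$, $c\in\mathbb R$, $\omega\in\mathbb Z$ and a smooth stiffness $\beta:\mathbb R\to(0,\infty)$. A wire with inclination angle $\theta$ and density $\rho$ has energy
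$$E(\theta,\rho)=\frac12\int\beta(\rho)(\theta_s-c)^2+\mu\rho_s^2 .$$
We have normalized the length to 1. This rescaling does not change $\beta$, so all results hold for all lengths. Put
$$\mathbf t=(\cos\theta,\sin\theta),\quad \mathbf n=(-\sin\theta,\cos\theta),\quad M=\beta(\rho)(\theta_s-c),\quad b=1/\beta .$$
The flow introduced in [DLR] is
$$\theta_t=M_s-\lambda\cdot\mathbf n,\qquad \rho_t=\mu\rho_{ss}-\tfrac12\beta'(\rho)(\theta_s-c)^2-\nu, \tag{1}$$
where
$$\lambda=\Pi^{-1}\!\int M\theta_s\mathbf t,\qquad \Pi=\int\mathbf n\otimes\mathbf n,\qquad \nu=-\frac12\int\beta'(\rho)(\theta_s-c)^2 .$$

Let $\mathcal A$ be the set of continuous maps $u=(\theta,\rho):\mathbb R\to\mathbb R^2$ such that $\theta-2\pi\omega s$ and $\rho$ are 1-periodic and $\int\mathbf t=0$, with the uniform metric. Its elements describe closed $C^1$ curves with continuous density. On $\mathcal A$ the angle is nonconstant, so $\Pi$ is invertible.

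A *solution* is a continuous curve in $\mathcal A$ that is smooth and satisfies (1) for $t>0$. Solutions conserve $\int\theta$ and the mass $m=\int\rho$, and satisfy $\frac d{dt}E=-\|u_t\|^2$.

### Previous results

Dall'Acqua, Langer and Rupp [DLR] extended Wen's flow for homogeneous wires [W] to (1). They proved existence of a unique global solution for data in $\mathcal A$ of little Hölder class $h^{1+\alpha}$. They proved convergence as $t\to\infty$ when $\beta$ is real analytic.

Dall'Acqua, Jankowiak, Langer and Rupp [DJLR] proved convergence without analyticity in two situations. In both, the limit is a possibly multiply covered circle with constant density:

* $\omega\ne0$, $\beta'(v)(m-v)\le\bar C\beta(v)(m-v)^2$ for all $v$, and $\bar CE(u_0)<\mu$;
* $\omega=1$, the datum is rotationally symmetric, and $c=2\pi$.

These are the best results for (1) that I know. For general smooth gradient parabolic equations, bounded solutions need not converge [PS].

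### New results

**Theorem 1.** For every smooth $\beta>0$ and every $u_0\in\mathcal A$ there is a unique solution on $[0,\infty)$ with $u(0)=u_0$. For each $T<\infty$, the map $u_0\mapsto u\in C([0,T];\mathcal A)$ is locally Lipschitz.

This includes all data of finite energy, and also data of infinite energy. The uniform norm is invariant under the parabolic scaling $u(a^2t,as)$. Uniqueness requires no assumption on derivatives near $t=0$.

Give $C^\infty(\mathbb R)$ its usual Fréchet topology.

**Theorem 2.** Let $d\ge0$, and let $(\beta_\tau)_{\tau\in\mathbb R^d}$ be any smooth family of positive stiffnesses. There is a dense $G_\delta$ set $\mathcal G\subset C^\infty(\mathbb R)$ with the following property. For all $f\in\mathcal G$, all $\tau,\mu,c,\omega$ and all $u_0\in\mathcal A$, the solution with stiffness $\beta=e^f\beta_\tau$ converges in $C^\infty$ to an equilibrium $u_\infty$, and
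$$\|u(t)-u_\infty\|=O\big(t^{-1/(2d+7)}\big).$$
For each choice of parameters and mass, there are only finitely many equilibria below any energy level, up to rotations and shifts of $s$.

The case $d=0$ says that for a generic smooth stiffness every solution converges, for all parameters at once, at least at the rate $t^{-1/7}$. The general case says that the exceptional stiffnesses have infinite codimension: an arbitrarily small perturbation moves any finite-dimensional family entirely off them.

**Theorem 3.** Let $\beta>0$ be any smooth function, and let $\mu>0$ and $c$ be arbitrary. Let $u_0\in\mathcal A$ be rotationally symmetric, meaning that $\theta_0-2\pi\omega s$ and $\rho_0$ have period $1/k$ for some integer $k\ge2$ not dividing $\omega$. Then the solution converges in $C^\infty$ to an equilibrium.

By Theorem 1 and [DLR], convergence also holds for all analytic $\beta$ and all $u_0\in\mathcal A$. I do not decide whether exceptional stiffnesses exist for nonsymmetric data.

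Theorem 1 uses the function spaces of Koch and Lamm [KL]. Section 3 is the standard reduction of Simon [S] and Chill [C]. Theorem 2 is in the spirit of Tougeron's theorem that finite determinacy fails only in infinite codimension [T]. The main new ingredients are Propositions 10 and 11.

## 2. Proof of Theorem 1

Write (1) as
$$u_t=(A(u)u_s+B(u))_s+\mathcal F[u],\qquad A=\operatorname{diag}(\beta(\rho),\mu),\quad B=(-c\beta(\rho),0). \tag{2}$$
On a compact subset of $\mathcal A$, or on a small ball in $\mathcal A$, the matrix $A$ is uniformly positive and $\Pi^{-1}$ is bounded. On such a set,
$$|\mathcal F[u]|\le C\Big(1+|u_s|^2+\int|u_s|^2\Big),\qquad |\mathcal F[u]-\mathcal F[\tilde u]|\le C\Big(\varphi+\int\varphi\Big), \tag{3}$$
where $\varphi=\sigma^2\|u-\tilde u\|_\infty+\sigma|u_s-\tilde u_s|$ and $\sigma=1+|u_s|+|\tilde u_s|$.

**Lemma 4.** Let $\mathcal K\subset\mathcal A$ be compact and $\epsilon>0$. Every solution with values in $\mathcal K$ satisfies
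$$\|u_s(t)\|_\infty\le\epsilon t^{-1/2}+C(\mathcal K,\epsilon).$$
For $t\ge\delta>0$, each derivative of $u$ is bounded in terms of $\mathcal K$ and $\delta$.

*Proof.* Suppose the first claim fails. Then there are solutions $u_j$ and times $t_j$ such that $k_j(t)=\|\partial_su_j(t)\|_\infty$ satisfies $k_j(t_j)>\epsilon t_j^{-1/2}+j$.

If $k_j>2k_j(t_j)$ at some time in $[t_j-\frac12\epsilon^2k_j(t_j)^{-2},t_j]$, replace $t_j$ by that time, and repeat. All these intervals lie above one third of the original time, so the process stops.

Let $K_j=k_j(t_j)\to\infty$ be attained at $s_j\in[0,1]$, and put
$$\hat u_j(t,s)=u_j(t_j+K_j^{-2}t,\,s_j+K_j^{-1}s).$$
On $[-\epsilon^2/2,0]\times\mathbb R$ we have $|\partial_s\hat u_j|\le2$. By (3), both $\hat\rho_t-\mu\hat\rho_{ss}$ and $\hat\theta_t-\beta(\hat\rho)\hat\theta_{ss}$ are uniformly bounded.

Interior parabolic $L^p$ estimates [LSU], applied first to $\hat\rho$ and then to $\hat\theta$, give uniform local Hölder bounds for $\partial_s\hat u_j$. Since $|\partial_s\hat u_j(0,0)|=1$, the oscillation of $\hat u_j(0,\cdot)$ on $[-1,1]$ is bounded below. This contradicts the equicontinuity of $\mathcal K$.

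Once $u_s$ is bounded, the same estimates make it Hölder continuous in $(t,s)$. The multipliers are spatial integrals of smooth functions of $(u,u_s)$, combined with $\Pi^{-1}$, so they have the same time regularity. Schauder estimates now give all higher bounds by induction. ∎

For $q=1,2$, $T\le1/16$ and $I_r(x)=(x-r,x+r)$, set
$$[f]_{q,T}=\sup_{x,\ 0<r^2<T}\Big(r^{-1/q}\|f\|_{L^q((0,r^2)\times I_r(x))}+r^{4/(5q)}\|f\|_{L^{5q/2}((r^2/2,r^2)\times I_r(x))}\Big),$$
and $\|w\|_{X_T}=\sup_{t\le T}\|w(t)\|_\infty+[w_s]_{2,T}$. Then
$$[fg]_{1,T}\le[f]_{2,T}[g]_{2,T},\qquad[1]_{2,T}\le C\sqrt T,\qquad\Big[\int f\Big]_{1,T}\le[f]_{1,T}. \tag{4}$$
The last inequality holds for periodic $f$ because the mean is an average of translates.

Koch and Lamm [KL, Lemma 2.2 and §4] prove that the solution of $w_t-w_{ss}=f+g_s$ on $\mathbb R$ satisfies
$$\|w\|_{X_T}\le C\big(\|w(0)\|_\infty+[f]_{1,T}+[g]_{2,T}\big). \tag{5}$$
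The same estimate holds for solutions $w\in X_T$ of $w_t-(aw_s)_s=f+g_s$, where $a(s)>0$ is smooth and periodic, provided $T\le T(a)$. The constant depends only on $\min a$ and $\max a$.

To see this, use the bi-Lipschitz coordinate $y=\int_0^sa^{-1/2}$, in which the equation reads
$$w_t-w_{yy}=f+(a^{-1/2}g)_y+\tfrac12a_sw_s+\tfrac{a_s}{2a}g .$$
By (4), the last two terms contribute at most $C(a)\sqrt T([w_s]_{2,T}+[g]_{2,T})$. This is absorbed for small $T$.

**Lemma 5.** Every solution satisfies $[u_s]_{2,T}\to0$ as $T\to0$.

*Proof.* Lemma 4 handles the $L^5$ term. For the $L^2$ term, let $\epsilon$ be small. Choose a smooth $\bar u(s)$ with the periodicity of $u$, and $T>0$, such that $|u-\bar u|\le\epsilon$ on $[0,T]$.

Test (2) with $\chi^2(u-\bar u)$, where $\chi\in C^\infty(\mathbb T)$. For $0<\delta<r^2<T$, Young's inequality and (3) give
$$\int_\delta^{r^2}\!\!\!\int\chi^2|u_s|^2\le C\epsilon^2r^2\!\int\chi_s^2+\Big(C\epsilon^2+C(\bar u)r^2+C\epsilon\int_\delta^{r^2}\!\!\!\int|u_s|^2\Big)\int\chi^2 .$$
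Take $\chi=1$, absorb, and let $\delta\to0$. This gives $\int_0^{r^2}\!\int|u_s|^2\le C\epsilon^2+C(\bar u)r^2$. Taking next a cutoff for $I_r(x)$ gives
$$r^{-1}\int_0^{r^2}\!\!\int_{I_r(x)}|u_s|^2\le C\epsilon^2+C(\bar u)r^2 .$$
Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Lemma 6.** For each $u_0\in\mathcal A$ there are $\epsilon,T,C>0$ with the following property. If $u,\tilde u$ are solutions on $[0,T']$, $T'\le T$, with initial data within $\epsilon$ of $u_0$, then
$$\|u-\tilde u\|_{X_{T'}}\le C\|u(0)-\tilde u(0)\|_\infty .$$

*Proof.* Fix a ball about $u_0$ on which (3) holds. Choose a smooth $\bar u(s)$ within $\epsilon$ of $u_0$, with the same periodicity. Then $w=u-\bar u$ solves
$$w_t-(A(\bar u)w_s)_s=\big((A(u)-A(\bar u))w_s+A(u)\bar u_s+B(u)\big)_s+\mathcal F[u].$$
The function $x(t)=\|w\|_{X_t}$ is continuous, and $x(0+)\le2\epsilon$ by Lemma 5. While $u$ stays in the ball, (3)–(5) give
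$$x\le C_0(\epsilon+x^2)+C(\bar u)\sqrt T,$$
with $C_0\ge1$ independent of $\epsilon$ and $\bar u$. Choose first $\epsilon$ and then $T$ small. By continuity $x\le3C_0\epsilon$ throughout. The same holds for $\tilde u$, so $[\sigma]_{2,T'}\le C\epsilon$.

The difference $v=u-\tilde u$ solves
$$v_t-(A(\bar u)v_s)_s=\big((A(u)-A(\bar u))v_s+(A(u)-A(\tilde u))\tilde u_s+B(u)-B(\tilde u)\big)_s+\mathcal F[u]-\mathcal F[\tilde u].$$
Hence $\|v\|_{X_{T'}}\le C\|v(0)\|_\infty+C\epsilon\|v\|_{X_{T'}}$, and we absorb the last term. ∎

*Proof of Theorem 1.* Lemma 6 gives uniqueness.

Smooth elements are dense in $\mathcal A$. Indeed, mollify $u_0$ and then restore $\int\mathbf t=0$ by adding to $\theta$ a small combination of two fixed smooth periodic functions. This is possible by the implicit function theorem, since $\Pi$ is invertible.

Take smooth data converging to $u_0$. Their solutions exist by [DLR], and they converge in $C([0,T];\mathcal A)$ by Lemma 6. Their values therefore lie in one compact set, and Lemma 4 shows that the limit is a solution. It extends to all times by [DLR], applied at time $T/2$.

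For Lipschitz dependence on a longer interval, cover the compact trajectory by finitely many balls of half the radii in Lemma 6, and iterate that lemma. ∎

## 3. Reduction to finite dimensions

For $t\ge1$, the energy and the two conserved means bound $u(t)$ in $H^1(0,1)$. By Lemma 4 the trajectory is precompact in $C^\infty$ and $u_{tt}$ is bounded. Since $\int_1^\infty\|u_t\|^2dt<\infty$, we have $u_t\to0$.

Let $\mathcal H^j=H^j(\mathbb T;\mathbb R^2)\times\mathbb R^2\times\mathbb R$. We treat the multipliers as independent variables. For $U=(\theta,\rho,\lambda,\nu)\in(2\pi\omega s,0,0,0)+\mathcal H^2$, set
$$\mathcal L(U)=E(\theta,\rho)+\lambda\cdot\int\mathbf t+\nu\Big(\int\rho-m\Big).$$
From now on, primes on functions of $s$ denote $\partial_s$. The $L^2$ gradient
$$\nabla\mathcal L=\Big(-M'+\lambda\cdot\mathbf n,\ -\mu\rho''-\tfrac12b'(\rho)M^2+\nu,\ \int\mathbf t,\ \int\rho-m\Big)$$
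is a smooth map into $\mathcal H^0$. Its zeros are smooth. They are the equilibria of mass $m$, together with their multipliers.

Along a solution, with $U(t)=(u(t),\lambda(t),\nu(t))$, we have $\mathcal L=E$ and $\nabla\mathcal L=(-u_t,0,0)$. The set $\Omega$ of limit points of $U(t)$ is compact and connected. It consists of critical points with a common value of $\mathcal L$.

The group $G=\mathbb R^2$ acts isometrically and preserves $\mathcal L$. The element $(g_1,g_2)$ shifts $s$ by $g_1$, adds $g_2$ to $\theta$, and rotates $\lambda$ by $g_2$. The generators
$$\zeta_1(U)=(\theta',\rho',0,0),\qquad\zeta_2(U)=(1,0,\lambda^\perp,0)$$
are therefore orthogonal to $\nabla\mathcal L(U)$.

Fix a critical point $U_0$. Its Hessian $H:\mathcal H^2\to\mathcal H^0$ is symmetric and elliptic, hence Fredholm of index zero with smooth kernel. Let $Z=\operatorname{span}(\zeta_1(U_0),\zeta_2(U_0))$, and split $\ker H=Z\oplus K$ orthogonally.

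The implicit function theorem gives a unique smooth map $\psi$ from a neighbourhood of $0\in K$ to $\mathcal H^2\cap(\ker H)^\perp$, with $\psi(z)=O(|z|^2)$, such that
$$W(z)=U_0+z+\psi(z)\quad\text{satisfies}\quad\nabla\mathcal L(W(z))\in\ker H.$$
Define the *reduced energy* $h(z)=\mathcal L(W(z))-\mathcal L(U_0)$.

The $K$-component of $\nabla\mathcal L(W(z))$ is $\nabla h(z)$. Its $Z$-component is $O(|z|)\|\nabla\mathcal L(W(z))\|$, by orthogonality to the $\zeta_i(W(z))$. Thus, for small $z$,
$$\|\nabla\mathcal L(W(z))\|\le2|\nabla h(z)|. \tag{6}$$

Every $U$ near $U_0$ can be written as $U=g(W(z)+\eta)$, with $g\in G$, $z\in K$ and $\eta\perp\ker H$ all small and continuous in $U$. To obtain this, solve $g^{-1}U-U_0\perp Z$ for $g$, using only rotations if $\dim Z=1$. Since $H$ is invertible on $(\ker H)^\perp$, Taylor's theorem gives
$$\|\eta\|_{\mathcal H^2}+|\nabla h(z)|\le C\|\nabla\mathcal L(U)\|,\qquad|\mathcal L(U)-\mathcal L(U_0)-h(z)|\le C\|\eta\|_{\mathcal H^2}^2. \tag{7}$$

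**Lemma 7** (Simon's argument). Let $N\ge2$. Suppose that $z_*$ is small, that $W(z_*)\in G\Omega$, and that $|h-h(z_*)|\le C|\nabla h|^{1+1/N}$ near $z_*$. Then $u(t)$ converges in $C^\infty$, with $L^2$ rate $O(t^{-1/(N-1)})$.

*Proof.* Let $U_*\in\Omega$ lie on the orbit of $W(z_*)$, and put $e(t)=E(u(t))-\mathcal L(U_*)$. We may assume $e>0$, since otherwise $u$ is eventually constant.

By (7) and invariance, $e^{N/(N+1)}\le C\|u_t\|$ while $U(t)$ lies in a fixed neighbourhood of $U_*$. There, $\|u_t\|\le-C\frac d{dt}e^{1/(N+1)}$. By precompactness, $L^2$-closeness of $u(t)$ implies $\mathcal H^2$-closeness of $U(t)$. So once the trajectory is close enough to $U_*$, it stays in the neighbourhood, and its length after time $t$ is at most $Ce(t)^{1/(N+1)}$.

Finally, $de/dt\le-e^{2N/(N+1)}/C$ gives $e=O(t^{-(N+1)/(N-1)})$. ∎

## 4. A criterion for trivial Jacobi fields

Put $p=\lambda\cdot\mathbf n$ and $q=\lambda\cdot\mathbf t$. At a critical point, $X=(\rho,\rho',M,p,q,\nu)$ solves the autonomous system
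$$\mu\rho''=\nu-\tfrac12b'(\rho)M^2,\quad M'=p,\quad p'=-q(c+bM),\quad q'=p(c+bM),\quad\nu'=0. \tag{8}$$
Where $M\neq0$, define
$$\xi=b(\rho)+\frac{\mu\rho'^2}{M^2},\qquad P=\frac p{M^2},\qquad Q=\frac q{M^2},\qquad R=\frac\nu{M^2}.$$
For $V\in\ker H$, let $\delta F$ be the first variation of a quantity $F$ in the direction $V$. Where $\rho'\ne0$, let
$$\dot F=\delta F-F'\,\delta\rho/\rho'.$$
This is the variation of $F$ at a fixed value of the density.

**Lemma 8.** Let $V\in\ker H$. Suppose that at some point $s_0$ with $\rho'M\ne0$ we have
$$\dot\xi=\dot P=\dot Q=\dot R=0\quad\text{and}\quad c\dot M\lambda=0.$$
Then $V\in Z$.

*Proof.* Both $\delta X$ and $X'$ solve the linearization of (8). If $c\lambda=0$, then $(\rho,a\rho',aM,a^2p,a^2q,a^2\nu)(as)$ solves (8) for every $a$. In that case
$$S=sX'+(0,\rho',M,2p,2q,2\nu)$$
also solves the linearization.

For the field $X'$ all dotted quantities vanish. For $S$ we have $\dot\xi=\dot P=\dot Q=\dot R=0$ and $\dot M=M$.

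Let $\alpha$ be the value of $\dot M/M$ at $s_0$ for $V$. By hypothesis, $\alpha=0$ unless $c\lambda=0$. The functions $(\rho,\xi,M,P,Q,R)$ are local coordinates near $X(s_0)$. So for a suitable $\gamma$, the field $\delta X-\alpha S-\gamma X'$ vanishes at $s_0$, and hence everywhere.

In particular $\delta\rho=(\alpha s+\gamma)\rho'$, and periodicity forces $\alpha=0$. After subtracting $\gamma\zeta_1$ from $V$, we have $\delta X=0$, so $\delta\theta$ is constant. Subtracting a multiple of $\zeta_2$ makes $\delta\theta=0$ and keeps $\delta X=0$. Then $\delta p=\delta q=0$ gives $\delta\lambda=0$, so the remaining field is zero. ∎

We also record the following fact about critical points:
$$\text{either }M\equiv0\text{, or the zero set of }M\text{ is nowhere dense.} \tag{9}$$
If $\lambda=0$, then $M$ is constant and (9) is clear. Suppose $\lambda\ne0$ and $M$ vanishes on an interval. Then $\lambda\cdot\mathbf n=0$ there, so $\theta$ is constant there and $c=0$. Uniqueness for the system $\theta'=b(\rho(s))M$, $M'=\lambda\cdot\mathbf n$ makes $\theta$ constant everywhere. This contradicts $\int\mathbf t=0$.

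## 5. Proof of Theorem 2

Let $[\varepsilon^j]$ denote the $j$-th Taylor coefficient at $\varepsilon=0$. Call a critical point $U_0$ *$N$-degenerate* if, for some $r\ge1$, there is an arc $U^\varepsilon=\sum_{j=0}^{Nr}\varepsilon^jU_j$ such that
$$U_1=\dots=U_{r-1}=0,\quad V:=U_r\perp Z,\quad\|V\|=1,\quad\nabla\mathcal L(U^\varepsilon)=O(\varepsilon^{Nr+1}). \tag{10}$$
Then $HV=0$. By induction and elliptic regularity, all the $U_j$ are smooth.

**Lemma 9.** If $U_0$ is not $N$-degenerate, then near $0$
$$|z|^N\le C|\nabla h(z)|\qquad\text{and}\qquad|h|\le C|\nabla h|^{1+1/N}.$$

*Proof.* Let $h_0$ be the Taylor polynomial of $h$ of degree $N+1$. If the first inequality fails, then $(0,0)$ lies in the closure of the semialgebraic set
$$\{(z,a):z\ne0,\ |\nabla h_0(z)|^2=a|z|^{2N}\}.$$
The curve selection lemma [M, §3] gives an analytic arc $z(\varepsilon)=\varepsilon^rV+\dots$, with $\|V\|=1$, along which $\nabla h_0=o(\varepsilon^{Nr})$. Hence $\nabla h(z(\varepsilon))=O(\varepsilon^{Nr+1})$. By (6), the Taylor polynomial of $W(z(\varepsilon))$ satisfies (10), a contradiction.

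The Bochnak–Łojasiewicz inequality [BL] states that $|h_0(z)|\le C|z||\nabla h_0(z)|$ near $0$, for any analytic $h_0$ vanishing at $0$. Together with the first inequality, it gives
$$|h|\le C|z||\nabla h|+C|z|^{N+2}\le C|\nabla h|^{1+1/N}.\qquad∎$$

The next proposition shows that a highly degenerate critical point imposes many independent conditions on $\beta$.

**Proposition 10.** Suppose $\beta$ is not analytic on any open interval. Let $U^\varepsilon$ satisfy (10) with $N=2l$. Then the compactly supported distributions
$$D_j(\phi)=[\varepsilon^{2jr}]\int\phi(\rho^\varepsilon)(M^\varepsilon)^2,\qquad j=1,\dots,l,$$
are linearly independent.

*Proof.* Quantities without the superscript $\varepsilon$ refer to $U_0$.

**Case 1: $\rho$ is nonconstant.** Then $M\not\equiv0$ by (8). By Sard's theorem and (9), there is an open interval $I$ in the range of $\rho$ such that $\rho'M\ne0$ on $\rho^{-1}(\bar I)$. Over $I$, the function $\rho^\varepsilon$ has finitely many smooth inverse branches, indexed by $i$.

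On each branch, use $v=\rho^\varepsilon$ as the independent variable. Put $e=\rho'/M=\pm\sqrt{(\xi-b)/\mu}$, where $b=b(v)$. Then (8) becomes
$$\begin{gathered}\xi_v=2R-2\mu eP,\qquad M_v=\frac{MP}e,\qquad R_v=-\frac{2PR}e,\\ P_v=-\frac{Q(b+c/M)+2P^2}e,\qquad Q_v=\frac{P(b+c/M)-2PQ}e.\end{gathered} \tag{11}$$
Along the arc these equations hold up to $O(\varepsilon^{Nr+1})$.

Let $\mathbf Y(v)$ be the vector of all Taylor coefficients, up to order $Nr$, of $(\xi,M,P,Q,R)$ on all branches. By (11),
$$\mathbf Y_v=\Phi(\mathbf Y,b(v)),$$
where $\Phi(\mathbf Y,y)$ is real analytic on $\mathcal D=\{M_i\ne0\text{ and }y<\xi_i\text{ for all }i\}$. We use the following principle.

> (∗) If $\Psi$ is analytic on $\mathcal D$ and $\Psi(\mathbf Y(v),b(v))=0$ on $I$, then $\Psi(\mathbf Y(v),y)=0$ for all $v\in I$ and all $y<\min_i\xi_i(v)$.

To prove it, suppose $\partial_y\Psi\ne0$ at some point $(\mathbf Y(v_0),b(v_0))$. By the implicit function theorem, $b(v)$ is an analytic function of $\mathbf Y(v)$ near $v_0$. Then $\mathbf Y$ solves an analytic autonomous ODE. So $\mathbf Y$, and hence $b$, is analytic near $v_0$, contrary to hypothesis. Thus $\partial_y\Psi$ satisfies the same assumption as $\Psi$. By induction all $y$-derivatives vanish at $y=b(v)$, which proves (∗).

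Now suppose $\sum_{j\le n}\alpha_jD_j=0$ with $\alpha_n\ne0$. For $\phi\in C_c^\infty(I)$,
$$\int\phi(\rho^\varepsilon)(M^\varepsilon)^2=\sqrt\mu\int_I\phi(v)\sum_i|M_i^\varepsilon|(\xi_i^\varepsilon-b(v))^{-1/2}\,dv .$$
By (∗), for every $v\in I$ and $y<\min_i\xi_i(v)$,
$$\sum_{j\le n}\alpha_j[\varepsilon^{2jr}]\sum_i|M_i^\varepsilon|(\xi_i^\varepsilon-y)^{-1/2}=0 .$$
We have $\xi_i^\varepsilon=\xi_i+\varepsilon^r\dot\xi_i+\dots$. So the left side is a linear combination of the functions $(\xi_i-y)^{-1/2-a}$ with $0\le a\le2n$. The coefficient for $a=2n$ is
$$\alpha_n\binom{-1/2}{2n}|M_i|\,\dot\xi_i^{\,2n}.$$
Continue the identity to $\operatorname{Im}y>0$ and let $y\to\xi_i$. The leading singularity must vanish, so
$$\sum_{i':\,\xi_{i'}=\xi_i}|M_{i'}|\,\dot\xi_{i'}^{\,2n}=0 .$$
All terms are nonnegative. Hence $\dot\xi\equiv0$ on every branch.

Fix one branch. There $\dot e=0$, and the linearization of the $\xi$-equation in (11) is $\dot R=\mu e\dot P$. Since $e$ is a nonconstant function of $b$, principle (∗) gives $\dot R=\dot P=0$. The linearized $P$-equation now reads
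$$\dot Q(b+c/M)-cQ\dot M/M^2=0 .$$
By (∗) again, $\dot Q=0$ and $cQ\dot M=0$.

If $\lambda\ne0$, then $Q\not\equiv0$ on the branch. Otherwise $P$ would be nowhere zero and the $Q$-equation would give $b+c/M\equiv0$, which (∗) forbids. So in all cases the hypotheses of Lemma 8 hold at some point. Hence $V\in Z$, contradicting (10).

**Case 2: $\rho\equiv m$ and $\delta\rho\not\equiv0$.** If $M\equiv0$, then $\mu\,\delta\rho''=\delta\nu$ and $\int\delta\rho=0$, which force $\delta\rho=0$. So $M\not\equiv0$. Taylor expansion gives
$$D_j(\phi)=\frac{\phi^{(2j)}(m)}{(2j)!}\int(\delta\rho)^{2j}M^2+\text{multiples of lower derivatives of $\phi$ at }m .$$
The integral is positive by (9). Thus the $D_j$ have distinct orders and are independent.

**Case 3: $\rho\equiv m$ and $\delta\rho\equiv0$.** We show that $V\in Z$, so this case does not occur. Put $\vartheta=\delta\theta$. Then
$$\beta(m)\theta''=\lambda\cdot\mathbf n,\qquad\beta(m)\vartheta''=-(\lambda\cdot\mathbf t)\vartheta+\delta\lambda\cdot\mathbf n,\qquad\int\vartheta\,\mathbf n=0,$$
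and $\delta\nu=b'(m)M\,\delta M$ is determined by $\vartheta$.

If $\lambda=0$, testing with $\vartheta$ shows that $\vartheta$ is constant. Then $\delta\lambda=0$, so $V\in Z$.

If $\lambda\ne0$, rotate and subtract a multiple of $\zeta_2$, so that $\lambda=\beta(m)(a,0)$ with $a>0$ and $\delta\lambda=\beta(m)(\delta a,0)$. Then $\theta''=-a\sin\theta$. A rotating pendulum has negative mean of $\cos\theta$, as one sees by comparing its speeds at $\theta$ and $\pi-\theta$. So $\theta$ is an oscillating solution.

The oscillating solutions are locally parametrized by $a$, a modulus $\kappa\in(0,1)$ and a phase, and $(\vartheta,\delta a)$ is tangent to this family. In terms of the complete elliptic integrals, the period is $4\mathsf K(\kappa)/\sqrt a$ and the mean of $\cos\theta$ is $2\mathsf E(\kappa)/\mathsf K(\kappa)-1$.

Since $\vartheta$ is periodic, the period has zero variation. Since $\int\vartheta\sin\theta=0$, so does the mean. As $\mathsf E'<0<\mathsf K'$, we get $\delta\kappa=\delta a=0$. Only the phase varies, so $V\in Z$. ∎

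*Proof of Theorem 2.* Put $l=d+4$ and $N=2l$. The parameter $\mathbf p=(\tau,\mu,c,m)$ has $l-1$ components. Let $\mathcal B$ be the set of $f$ such that, for some $\omega$ and $\mathbf p$, the stiffness $e^f\beta_\tau$ has an $N$-degenerate critical point. Let $\mathcal G$ be its complement.

For $f\in\mathcal G$, Lemmas 9 and 7 give convergence at the stated rate. Lemma 9 and (7) show that critical orbits are isolated. By Lemma 4, the equilibria with fixed mass, bounded energy and $\int\theta=0$ form a compact set. This gives the finiteness statement. It remains to show that $\mathcal G$ is a dense $G_\delta$.

*Step 1: $\mathcal B$ is an $F_\sigma$.* Fix $\omega$ and $r$. Restrict $\mathbf p$ to a compact set, and $\mathbf U=(U_0,\dots,U_{Nr})$ to a closed ball in the $\mathcal H^3$ norm. Such a ball is compact in $\mathcal H^2$, and the conditions (10) are closed. So the corresponding set of $f$ is closed. Countably many such sets exhaust $\mathcal B$.

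*Step 2: for a dense set of $f_0$, every $e^{f_0}\beta_\tau$ is nowhere analytic.* If some $e^f\beta_\tau$ is analytic on an interval, there are a compact interval $I$ with rational endpoints and an integer $n\ge|\tau|$ such that
$$\sup_I|(f+\log\beta_\tau)^{(j)}|\le n^{j+1}j!\quad\text{for all }j.$$
For fixed $I$ and $n$, all such $f$ lie in a set of the form $\{f:\sup_I|f^{(j)}|\le C_j\text{ for all }j\}$. This set is closed with empty interior, and Baire's theorem applies.

*Step 3: perturbation.* Fix such an $f_0$ and $\delta>0$. For $a\in[-\delta,\delta]^{\mathbb N_0}$ put
$$f_a(v)=f_0(v)+\sum_{i\ge0}a_iv^i/i! .$$
The sum is entire, so every $e^{f_a}\beta_\tau$ is nowhere analytic. We claim that $f_a\in\mathcal G$ for almost every $a$ with respect to the uniform product measure. Letting $\delta\to0$ then proves density.

Fix $\omega$ and $r$. For arbitrary $\mathbf U$, define $\Gamma=(\Gamma_1,\dots,\Gamma_l)$ by
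$$\Gamma_j(\mathbf U,\mathbf p,a)=[\varepsilon^{2jr}]\mathcal L(U^\varepsilon).$$
At an arc satisfying (10), the chain rule gives
$$\Gamma=0,\qquad\partial_{\mathbf U}\Gamma=0,\qquad\partial_{a_i}\Gamma_j=\frac{D_j(v^ib)}{2\,i!}.$$
A compactly supported distribution is determined by its moments. So by Proposition 10 there is a $J$ such that $\partial_{(a_0,\dots,a_{J-1})}\Gamma$ has rank $l$.

Fix $J$ as well. The set of $a$ admitting an arc that satisfies (10) and this rank condition is $\sigma$-compact, as in Step 1. It suffices to show that this set is null. By Fubini's theorem we may freeze $a_i$ for $i\ge J$ and regard $a$ as a point of $\mathbb R^J$.

Consider the equations $[\varepsilon^j]\nabla\mathcal L(U^\varepsilon)=0$ for $0\le j\le Nr$. Their derivative in $\mathbf U$ is block triangular with $H$ on the diagonal, hence Fredholm. By Lyapunov–Schmidt reduction, all solutions near a given one have the form $\mathbf U=\mathbf U(y,\mathbf p,a)$, for a smooth map and a finite-dimensional variable $y$.

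Let $\tilde\Gamma(y,\mathbf p,a)$ be the composition of $\Gamma$ with this map. At the arcs under consideration, $\partial_y\tilde\Gamma=0$ and $\partial_a\tilde\Gamma=\partial_a\Gamma$ is onto $\mathbb R^l$. Hence $\{\tilde\Gamma=0\}$ is a smooth manifold near these points. At each of them, a tangent vector $(\hat y,\hat{\mathbf p},\hat a)$ satisfies
$$\partial_a\tilde\Gamma\,\hat a\in\operatorname{ran}\partial_{\mathbf p}\tilde\Gamma .$$
This range has dimension at most $l-1$. So these points are critical for the projection of the manifold to $a\in\mathbb R^J$, and their image is null by Sard's theorem. By separability, countably many such charts suffice. This proves the claim. ∎

## 6. Proof of Theorem 3

The symmetric states are those fixed by $(1/k,-2\pi\omega/k)\in G$. By uniqueness the solution stays symmetric. Its multiplier $\lambda$ is fixed by a nontrivial rotation, so $\lambda=0$.

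We restrict $\mathcal L$ to this fixed affine subspace. By equivariance, Section 3 applies there unchanged. From now on $H$, $K$, $W$ and $h$ refer to the restriction.

At a critical point, $M$ is now constant. If $\rho$ is also constant, then $\theta'=2\pi\omega$, and the equilibrium is determined by the two conserved means. So if all points of $\Omega$ have constant density, $\Omega$ is a single point and we are done.

Otherwise fix $U_0\in\Omega$ with nonconstant $\rho$. Then $M\ne0$. After applying an element of $G$ to the solution, we may assume that $\rho'(0)=0$ and $\theta(0)=0$ at $U_0$. After translating the argument of $\beta$, we may assume $m=0$.

### 6.1. The reduced energy

For $U$ near $U_0$ define
$$x(U)=2\nu/M(0)^2,\qquad y(U)=\xi(0)-x(U)\rho(0).$$
By (8), $\xi=y+x\rho$ identically at critical points. Likewise, for $V\in\ker H$ the linearized equations give
$$\dot\xi=\delta y+\rho\,\delta x,\qquad\dot R=\delta x/2,\qquad\dot P=\dot Q=0.$$
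Lemma 8 therefore shows that
$$(\delta x,\delta y):K\to\mathbb R^2\ \text{ is injective.} \tag{12}$$
Thus $\dim K\le2$. One-dimensional kernels are the classical setting for convergence without analyticity [HR]. Dimension two requires a new argument.

**Proposition 11.** If $\dim K=2$, the Taylor series of $h$ at $0$ is not zero.

*Proof.* Suppose it is zero. Write $\approx$ for equality up to an error that is $O(|z|^n)$ for every $n$. By (6), $\nabla\mathcal L(W(z))\approx0$. By (12), $(x,y)$ are local coordinates on the surface $z\mapsto W(z)$.

*Step 1: the action integral.* Put $F(v)=y+xv-b(v)$. At $U_0$ we have $\mu\rho'^2=M^2F(\rho)$, and $\rho$ is a nonconstant periodic solution of a Newton equation. Its range is therefore an interval $[v_-,v_+]$ such that $F>0$ inside and $F$ has simple zeros at both ends. Since $m=0$, we have $v_-<0<v_+$, and so
$$0<F(0)=y-b(0)<y. \tag{13}$$
The zeros $v_\pm$ depend smoothly on $(x,y)$. All $v$-integrals below run between them.

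At $W(z)$ we have $M\approx M_z:=M(0)$ uniformly in $s$. Let $\hat\rho$ solve
$$\mu\hat\rho''=\nu-\tfrac12b'(\hat\rho)M_z^2$$
with the same Cauchy data at $s=0$ as the density $\rho$ of $W(z)$. By Gronwall's lemma, $\hat\rho\approx\rho$ in $C^1[0,1]$.

The function $\hat\rho$ satisfies $\mu\hat\rho'^2=M_z^2F(\hat\rho)$ and is periodic, with minimal period $\Theta(z)$ smooth in $z$. At $s=1$ it returns to its initial state up to an error $\approx0$, and its phase velocity is nonzero. Hence $\Theta(z)\approx\Theta(0)$. The mean of any function $\phi(\hat\rho)$ over a period is
$$\frac{2\sqrt\mu}{\Theta(z)|M_z|}\int\phi F^{-1/2}dv .$$
At $W(z)$ we have $\int\rho\approx0$ and $\int Mb(\rho)=2\pi\omega-c$. It follows that
$$\int vF^{-1/2}dv\approx0,\qquad\int bF^{-1/2}dv\approx A$$
for a constant $A>0$.

Let $S(x,y)=\int F^{1/2}dv$. The two integrals above equal $2S_x$ and $2yS_y+2xS_x-S$ respectively. So $(S+A)/\sqrt y$ has gradient $\approx0$, and
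$$S\approx B\sqrt y-A\qquad\text{with constants }A,B>0. \tag{14}$$

*Step 2: a finite-part functional.* For a polynomial $\mathsf p(X,Y)$, consider
$$\int\mathsf p(1/F,v/F)\,F^\gamma\,dv$$
for large $\operatorname{Re}\gamma$. Substitute $v=v_-+\sigma(v_+-v_-)$. Then $F=\sigma(1-\sigma)\tilde F$, with $\tilde F>0$ smooth in $(\sigma,x,y)$. Taylor expansion at $\sigma=0,1$ continues the integral meromorphically in $\gamma$, smoothly in $(x,y)$, with poles only at integers.

Let $\Lambda(\mathsf p)$ be its value at $\gamma=\frac12$ and at the base point $z=0$. This is Hadamard's finite part. It equals the ordinary integral whenever $\mathsf p(1/F,v/F)$ is bounded.

Differentiating under the integral for large $\operatorname{Re}\gamma$ and continuing, we find at the base point
$$\partial_y^i\partial_x^jS=\Lambda(X^iY^j)\prod_{n=0}^{i+j-1}\big(\tfrac12-n\big).$$
Comparison with (14) gives, for every polynomial $\mathsf p$,
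$$\Lambda(\mathsf p)=B\sqrt y\ \mathsf p(1/y,0)-A\,\mathsf p(0,0). \tag{15}$$

*Step 3: contradiction.* Consider the curve
$$\mathcal C=\{(1/F(v),\,v/F(v)):v_-<v<v_+\}.$$
Suppose $\mathsf p$ vanishes on $\mathcal C$. Then $\Lambda$ annihilates all multiples of $\mathsf p$, so by (15) $\mathsf p$ vanishes at $(0,0)$ and $(1/y,0)$. It also vanishes at $(1/F(0),0)\in\mathcal C$. By (13), *every polynomial vanishing on $\mathcal C$ vanishes at these three distinct points of the axis $Y=0$.*

Polynomials of degree at most 3 form a space of dimension 10. For such a $\mathsf p$, the restriction of $Y\mathsf p$ to $\mathcal C$ is a smooth function divided by $(v-v_-)^4(v_+-v)^4$. It is bounded if 8 linear conditions hold, and therefore on a subspace of dimension at least 2. For $\mathsf p$ in this subspace, (15) gives
$$0=\Lambda(Y^2\mathsf p^2)=\int(v/F)^2\,\mathsf p(1/F,v/F)^2F^{1/2}\,dv,$$
so $\mathsf p$ vanishes on $\mathcal C$.

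Choose a nonzero $\mathsf p$ in this subspace that also vanishes at a fourth point of the axis. Then $Y$ divides $\mathsf p$. By continuity the quotient vanishes on $\mathcal C$. It has degree at most 2 and three zeros on the axis, so it is again divisible by $Y$. Repeating this, we find that $Y^4$ divides a nonzero polynomial of degree at most 3, which is absurd. ∎

### 6.2. Reduction to a single orbit

Fix a small $\delta$ and let
$$\Sigma=\{z\in K:|z|\le\delta,\ W(z)\in G\Omega\}.$$
The $G$-orbit of a compact set is closed, because $(1,-2\pi\omega)$ acts trivially and the mean of $\theta$ controls the remaining noncompact direction. So $\Sigma$ is compact. On $\Sigma$ we have $h=0$ and $\nabla h=0$. Let $\Sigma_0$ be the connected component of $0$ in $\Sigma$.

*Suppose $\Sigma_0\ne\{0\}$.* If $\dim K=1$, then $\Sigma_0$ is an interval. The function $h$ vanishes near any interior point of it, and Lemma 7 gives convergence.

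If $\dim K=2$, then by Proposition 11 we may assume that $\delta$ is so small that $h$ vanishes to finite order at every point of $\Sigma$. Choose $z_0\in\Sigma_0$ at which this order $n\ge2$ is minimal. Some derivative of $h$ of order $n-1$ has nonzero gradient at $z_0$, and it vanishes on $\Sigma_0$. Use it as a local coordinate $\sigma$.

Every neighbourhood of $z_0$ contains a nontrivial subcontinuum of $\Sigma_0$, which must be an arc of the curve $\{\sigma=0\}$. Along such an arc close to $z_0$, the order of $h$ is exactly $n$. So near an interior point of the arc, $h=\sigma^n\tilde h$ with $\tilde h$ smooth and nonzero. There $|h|\le C|\nabla h|^{1+1/n}$, and Lemma 7 gives convergence.

*Suppose $\Sigma_0=\{0\}$.* Then $0$ has arbitrarily small neighbourhoods $\Sigma'$ in $\Sigma$ that are both open and closed. By (7), every critical point near $U_0$ has the form $gW(z)$. Hence $GW(\Sigma')$ is open and closed in $G\Omega$, and so it contains the connected set $\Omega$. Shrinking $\Sigma'$ gives $\Omega\subset GU_0$.

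### 6.3. No drift along the orbit

It remains to treat the case $\Omega\subset GU_0$. Let $u_*$ be the $(\theta,\rho)$-part of $U_0$. The decomposition of Section 3 can be continued along the trajectory. For large $t$ it gives a smooth $g(t)\in G$ with
$$u(t,s)=(u_*+w(t))(s+g_1(t))+(g_2(t),0),\qquad w\perp u_*',\quad w\perp(1,0),\quad w\to0\text{ in }H^2 .$$

The reflection $\iota(\theta,\rho)(s)=(-\theta(-s),\rho(-s))$ preserves $\mathcal L$, $x$ and $y$. It fixes $U_0$, by reversibility of the equation for $\rho$. It preserves $Z$, and hence $K$. By (12) it is the identity on $K$, so by uniqueness of $\psi$ it fixes every $W(z)$.

Write $w=w^++w^-$ with $\iota w^\pm=\pm w^\pm$. Then $w^-$ comes only from the component $\eta$, and (7) gives
$$\|w^-\|_{H^2}\le C\|u_t\|. \tag{16}$$

Differentiating the decomposition in time gives
$$u_t(t,\cdot-g_1)=w_t+(\partial_tg_1)(u_*'+w_s)+(\partial_tg_2)(1,0).$$
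Pairing with $u_*'$ and $(1,0)$ yields $|\partial_tg|+\|w_t\|\le C\|u_t\|$.

The left side is orthogonal to the generators $(1,0)$ and $u_*'+w_s$. Therefore
$$\partial_tg_2=-2\pi\omega\,\partial_tg_1,\qquad a\,\partial_tg_1=-\langle w_t,w_s\rangle,\qquad a(t):=\|u_s\|^2-(2\pi\omega)^2 .$$
Here $a$ has a positive limit, because the density of $u_*$ is nonconstant. Also $|a_t|=2|\langle u_t,u_{ss}\rangle|\le C\|u_t\|$.

Since $\partial_s$ exchanges the two eigenspaces of $\iota$,
$$\langle w_t,w_s\rangle=2\langle w_t^+,w_s^-\rangle+\frac d{dt}\langle w^-,w_s^+\rangle .$$
Together with (16), this gives
$$\Big|\frac d{dt}\Big(g_1+\frac{\langle w^-,w_s^+\rangle}a\Big)\Big|\le C\|u_t\|^2 .$$
The right side is integrable in time, and $w\to0$. So $g_1$ converges, and hence so does $g_2$. Thus $u(t)$ converges, and by precompactness it converges in $C^\infty$. This proves Theorem 3. ∎
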